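\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,text={15cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LS}{\mathcal{LS}}
\newcommand{\tW}{\widetilde W}
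\newcommand{\tK}{\widetilde K}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Smoothing toroidal crossing spaces by a dimension count]
{Smoothing toroidal crossing spaces\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the smoothing theorem of Felten, Filip and Ruddat for normal crossing and toroidal crossing spaces. The obstruction to the next order of deformation is built into the differential of a \v{C}ech--de Rham complex, and a dimension count forces it to vanish. A single identity for toric vector fields yields both the lower bound in this count and the local uniqueness of deformations. The proof uses no Maurer--Cartan equation, no Batalin--Vilkovisky operator and no analytic estimate.
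\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A normal crossing space $X$ over $\CC$ has local equations $z_1\cdots z_k=0$, and a section of $\cT^1_X=\mathcal{E}xt^1(\Omega^1_X,\cO_X)$ suggests local deformations $z_1\cdots z_k=tf$. One would like to assemble these into a \emph{smoothing}, a proper flat family over a disk with central fiber $X$ and smooth general fiber. Friedman \cite{Fri} and Kawamata--Namikawa \cite{KN} studied the d-semistable case, where $f$ has no zeros. Zeros occur already for unions of hyperplanes in projective space, and Felten, Filip and Ruddat found a theorem that allows them.

\begin{theorem}[{\cite[Theorem 1.1]{FFR}}]\label{thm-nc}
Let $X$ be a proper normal crossing space such that $\cT^1_X$ is globally generated. If $\omega_X^{-1}$ has a section whose zero divisor $E$ is transverse to the strata, then $X$ has a smoothing.
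\end{theorem}

The original statement also asks $X_\sing$ to be projective, which we will not need. The theorem is a case of the following one, whose terms are recalled in \S\ref{sec-tc}.

\begin{theorem}[{\cite[Theorem 1.7]{FFR}}]\label{thm-tc}
Let $X$ be a proper toroidal crossing space over $\CC$, and let $s$ be a simple section of $\LS_X$ with singular locus $Z$. Suppose that $\omega_X^{-1}$ has a section whose zero divisor $E$ is transverse to the strata and to $Z$. Then $X$ is the central fiber of a proper flat family over a disk whose other fibers are orbifolds with terminal singularities.
\end{theorem}

In both theorems $E$ may be empty. See Remark~\ref{rem-simple} for a point about the meaning of ``simple''. Our purpose is to give a short proof of these results. We take definitions from \cite{FFR}, but none of its statements.

\subsection{Earlier Work}
The proof in \cite{FFR} has four main ingredients. The first is the local uniqueness theorem of Gross and Siebert \cite[Theorem 2.11]{GS2}. The second is a Hodge--de Rham degeneration theorem, supported by a theory of base change for reflexive log forms. The third is a relative degeneration theorem, proved by estimating power series in analytic stalks. The fourth is the method of Chan, Leung and Ma \cite{CLM}, which glues Thom--Whitney resolutions of the Gerstenhaber algebras of polyvector fields and solves a Maurer--Cartan equation with the help of a Batalin--Vilkovisky operator. Later work \cite{FP,Fel} strengthens the conclusion to unobstructedness along the same route, and the recent paper \cite{FZ} still relies on it.

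We keep the degeneration theorem for the central fiber and give a compact proof of it. The other three ingredients are replaced by the arguments described next.

\subsection{Method of Proof}
Locally, $X$ is the divisor $t=0$ in a toric variety. Each component $F$ is fixed pointwise by a one-parameter subgroup that scales $t$ with weight one. If $L_F$ is the corresponding Lie derivative, then
\[
\textstyle\prod_F L_F=0\quad\text{on }X,
\]
because every component is killed by one of the factors. So a cohomology class vanishes as soon as all $L_F$ act on it by a non-zero scalar. The difference of two local liftings to order $n$ is such a class, with scalar $-n$. This proves local uniqueness (\S\ref{sec-unique}). The same observation shows that the residue of the Gauss--Manin connection is nilpotent.

Now suppose that $X$ has been deformed to order $n-1$. Local liftings to order $n$ fail to glue by a $2$-cocycle $o$ of vector fields. Their de Rham complexes nevertheless fit into one \v{C}ech complex $K$, once contraction with $t^no$ is added to the differential. Let $h$ be the sum of the log Hodge numbers of $X$. Degeneration and the nilpotence of the residue give
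\[
\dim H^*(K)=(n+1)h,
\]
while a filtration of $K$ gives
\[
\dim H^*(K)\le (n+1)h-2\rk(\text{contraction with $o$ on Hodge cohomology}).
\]
Thus $o$ contracts the volume form to zero, and so its class vanishes (\S\ref{sec-smooth}).

Several ideas here are borrowed. The local models and their forms go back to Danilov \cite{Dan} and Gross--Siebert \cite{GS2}. In \S\ref{sec-degen} we follow the adaptation in \cite{FFR} of Deligne--Illusie \cite{DI}. Comparing absolute and relative forms to get freeness is the method of Katz and Steenbrink \cite{Ste}, and deducing degeneration from a count of lengths is Deligne's \cite{Del}. That obstructions annihilate Hodge cohomology is known as Kodaira's principle, see \cite{Cle,IM}. For smooth varieties in characteristic $p$, crystalline cohomology is used to kill obstructions in \cite{BT,Zou}. Our complex $K$ is a hands-on substitute for crystalline cohomology, and its differential is a \v{C}ech analog of the operator $\breve d$ of \cite{CLM}. To our knowledge, the two uses of $\prod L_F=0$ and the proof of the theorems by the count above are new.

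Besides standard facts, we quote the local classification of log structures from \cite{GS1}, a rigidity criterion from \cite{Alt1}, and the two approximation theorems that \cite{FFR} also uses to pass from formal to analytic families.

\begin{conventions}
Sheaves live on the \'etale site, which we identify with that of any nilpotent thickening. An open subset is \emph{big} if its complement has codimension at least two. Log structures and their isomorphisms only need to be defined on a big open subset, which we shrink freely. We use two facts from \cite[3.9, 3.14]{Kat}: log smooth liftings are locally unique, and two extensions of a log morphism to a strict square-zero thickening differ by a log derivation.
\end{conventions}

\section{Toric Models and Their Differentials}\label{sec-models}

For a facet $F$ of a sharp toric monoid $P$, let $\ell_F:P^\gp\to\ZZ$ be its primitive inner normal and $D_F$ its toric divisor.

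\begin{definition}\label{def-model}
A \emph{model} consists of $P$, an element $0\ne\rho\in P$ and a set $\cH$ of facets containing $\rho$, subject to two conditions.
\begin{enumerate}
\item $\ell_F(\rho)\le1$ for all facets $F$. We call $F$ \emph{vertical} if $\ell_F(\rho)=1$.
\item There is $e_\cH\in P$ with $\ell_F(e_\cH)=1$ for $F\in\cH$ and $\ell_F(e_\cH)=0$ for $F\notin\cH$.
\end{enumerate}
\end{definition}

Let $R$ be a ring, equal to $\CC$ unless stated otherwise. Put $t=z^\rho$ and
\[
Y_n=\Spec R[P]/(t^{n+1}),\qquad S_n=\Spec\big(\NN\xrightarrow{1\mapsto t}R[t]/(t^{n+1})\big).
\]
Then $Y_n$ is flat over $S_n$ of relative dimension $d=\rk P-1$, and $Y_0$ is the reduced union of the vertical $D_F$. Let $Y_n^\circ$ be the big open subset formed by the orbits of codimension at most one in $Y_0$. Along an orbit of codimension one, $\Spec R[P]$ is the product of a torus with either the surface $xy=t^\kappa$ or a plane with coordinates $t,w$. In the second case $w=0$ is a non-vertical $D_F$. We give $Y_n^\circ$ the toric log structure, except that along $D_H$ for $H\in\cH$ we omit $w$ and keep only $t$. Thus $Y_n^\circ\to S_n$ is log smooth.

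\begin{definition}
A \emph{toroidal family} is a separated algebraic space $X_n$ of finite type over $S_n$, with a log structure over $S_n$ on a big open subset $j:U\to X_n$, that is covered by charts. A \emph{chart} is an affine \'etale $V\to X_n$ with an \'etale $S_n$-map $V\to Y_n$ to some model and an isomorphism over $S_n$ of the two log structures on a big open subset of $V$.
\end{definition}

These are special log toroidal families in the sense of \cite{FFR}. We take $U$ to be log smooth and define the sheaves of relative log forms, absolute log forms and relative log vector fields by
\[
W^i=j_*\Omega^i_{U/S_n},\qquad \tW^i=j_*\Omega^i_{U/R},\qquad \Theta=j_*(\Omega^1_{U/S_n})^\vee .
\]
For regular $R$, Hochster's theorem shows that $X_n$ is Cohen--Macaulay. Hence $j_*\cO_U=\cO_{X_n}$, and these sheaves do not change when $U$ shrinks.

\begin{lemma}\label{lem-forms}
Let $R$ be regular and $\Lambda=P^\gp\otimes R$. On $Y_n$, the sheaf $\tW^i$ is the kernel of the map
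\[
\cO_{Y_n}\otimes\textstyle\bigwedge^i\Lambda\longrightarrow\bigoplus_{H\in\cH}\cO_{Y_n\cap D_H}\otimes\bigwedge^{i-1}\Lambda
\]
given by contraction with the $\ell_H$. The same holds for $W^i$ with $\Lambda/R\rho$ in place of $\Lambda$.
\end{lemma}

\begin{proof}
On $Y_n^\circ$, the source is the sheaf of forms for the full toric log structure. The map takes residues along the $D_H$, so the assertion holds there. Now apply the left exact functor $j_*$. It recovers the source. The target injects into the direct image of its restriction, because $Y_n\cap D_H=\Spec R[H]/(t^{n+1})$ is Cohen--Macaulay and meets $Y_n^\circ$ in a dense subset.
\end{proof}

If $R$ is a field, let $\Lambda_e\subset\Lambda$ be the common kernel of the $\ell_H$ with $e\in H\in\cH$. The lemma then says
\begin{equation}\label{eq-forms}
\Gamma(Y_n,\tW^i)=\bigoplus_e z^e\cdot{\textstyle\bigwedge^i}\Lambda_e,\qquad
\Gamma(Y_n,W^i)=\bigoplus_e z^e\cdot{\textstyle\bigwedge^i}(\Lambda_e/R\rho),
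\end{equation}
where $e$ runs over $P\setminus((n+1)\rho+P)$. The differential is $\dd(z^ev)=z^e\,e\wedge v$.

\begin{corollary}\label{cor-flat}
On a toroidal family $X_n$, the sheaves $W^i$, $\tW^i$ and $\Theta$ are coherent and flat over $S_n$. Modulo $t^{m+1}$ they reduce to the corresponding sheaves of $X_m$. The sheaf $W^d$ is invertible, contraction gives $\Theta\otimes W^d\cong W^{d-1}$, and there is an exact sequence
\begin{equation}\label{eq-abs-rel}
0\to W^{i-1}\xrightarrow{\ \cdot\,\wedge\dlog t\ }\tW^i\to W^i\to0 .
\end{equation}
\end{corollary}

\begin{proof}
The assertions about $W^i$ and $\tW^i$ can be read off from \eqref{eq-forms}, since $\Lambda_{e+\rho}=\Lambda_e\ni\rho$. In particular $W^d$ is freely generated by its piece of degree $e_\cH$. Contraction is an isomorphism on $U$, hence everywhere, and this gives the assertions about $\Theta$.
\end{proof}

On a chart, each vertical facet $F$ defines an absolute log vector field $\xi_F$ by $\xi_F(\dlog z^e)=\ell_F(e)$. It satisfies $\xi_F(\dlog t)=1$. Let $\iota_F$ be the contraction with $\xi_F$ and $L_F=\dd\iota_F+\iota_F\dd$ the Lie derivative on $\tW^\bullet$. On $\Theta$, the Lie derivative is $L_F=\ad\xi_F$.

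\begin{lemma}\label{lem-key}
On a chart of a toroidal family over $S_0$, the product of the $L_F$ over all vertical facets is zero, both on $\tW^\bullet$ and on $\Theta$.
\end{lemma}

\begin{proof}
Over the open orbit of $D_F$, the log structure is generated by $t$, and $\xi_F$ kills all functions because $\ell_F(F)=0$. So $L_F$ vanishes there. The operators are local, hence their product vanishes over the union of these orbits. This union is dense, and a section of $\tW^i$ or $\Theta$ that vanishes on a dense open subset is zero.
\end{proof}

\begin{corollary}\label{cor-acyclic}
On a toroidal family over $S_0$, the complex $(\tW^\bullet,\dd+\lambda\dlog t\wedge)$ is acyclic for every $\lambda\in\CC^\times$.
\end{corollary}

\begin{proof}
On a chart, the anticommutator of $\iota_F$ with this differential is $L_F+\lambda$. So every $L_F$ acts on the cohomology sheaves as $-\lambda$, and Lemma~\ref{lem-key} applies.
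\end{proof}

\section{Charts for Toroidal Crossing Spaces}\label{sec-tc}

In this section we recall the terms of Theorem~\ref{thm-tc} and construct charts. The construction is that of \cite[Theorem 2.6]{GS2}, where the components are toric. We give the details in the generality needed here.

A \emph{toroidal crossing space} \cite{SS} is an algebraic space $X$ with a sheaf of monoids $\cP$ and a global section $\mathbf 1$ of $\cP$, of the following local form. For a closed point $\bar x$, put $(Q,\rho)=(\cP_{\bar x},\mathbf 1)$. Then $Q$ is a sharp toric monoid, and $D=\Spec\CC[Q]/(z^\rho)$ is the reduced toric boundary of $\Spec\CC[Q]$. Moreover, an \'etale neighborhood $V$ of $\bar x$ has a smooth map $\pi:V\to D$ that sends $\bar x$ to the origin and pulls the toric ghost sheaf back to $\cP$.

Choose a splitting $Q^\gp=N\oplus\ZZ\rho$. Then $Q=\{(m,a)\mid a\ge\psi_\sigma(m)\}$ for a lattice polytope $\sigma\subset N^*_\RR$, where $\psi_\sigma(m)=-\min\langle\sigma,m\rangle$. The faces $\tau$ of $\sigma$ index the closed strata $D_\tau\subset D$ and $V_\tau=\pi^{-1}(D_\tau)$. Vertices give the components, edges give the double locus, and $V_\sigma$ is the smooth stratum through $\bar x$. For each edge $\omega$ fix a primitive tangent vector $d_\omega$. For a two-face $\tau$, choose signs such that the vectors $\eps_\tau(\omega)d_\omega$ orient $\partial\tau$.

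The sheaf $\LS_X$ classifies log structures that are log smooth over $S_0$ with ghost sheaf $(\cP,\mathbf 1)$. Each of them is locally the pullback of the toric one along some map $\pi$ as above. At a generic point of $V_\omega$, the space $X$ has the equation $xy=0$, where $x,y$ are the Laurent monomials of degrees $m,-m$ on the two branches and $\langle d_\omega,m\rangle=1$. Given a section of $\LS_X$, lift $x,y$ to sections $\tilde x,\tilde y$ of the log structure. Then
\[
\tilde x\tilde y=f_\omega t^{\kappa_\omega},
\]
where $\kappa_\omega$ is the lattice length of $\omega$ and $f_\omega$ is well defined on $V_\omega$. A different choice of $\pi$ replaces $x,y$ by $ax,by$ for units $a,b$. It therefore multiplies $f_\omega$ by the factor $ab$, which does not depend on the section.

\begin{theorem}[{\cite[Theorem 3.22]{GS1}}]\label{thm-GS}
The functions $f_\omega$ identify $\LS_X|_V$ with the sheaf of tuples of units $f_\omega\in\cO^\times_{V_\omega}$ such that, for all two-faces $\tau$ and all $m\in N$,
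\begin{equation}\label{eq-mult}
\prod_{\omega\subset\tau}f_\omega^{\eps_\tau(\omega)\langle d_\omega,m\rangle}=1\quad\text{on }V_\tau .
\end{equation}
\end{theorem}

We need some elementary facts on polytopes, see \cite[\S2]{Alt2}. Call a family of numbers $\lambda_\omega\ge0$ on the edges of a polytope \emph{closed} if $\sum_{\omega\subset\tau}\eps_\tau(\omega)\lambda_\omega d_\omega=0$ for each two-face $\tau$. Replacing every edge $\omega$ by $\lambda_\omega d_\omega$ then gives a polytope, unique up to translation, whose normal fan is equal to or coarser than the original one. Sums of closed families give Minkowski sums. Every Minkowski summand of a simplex is a dilate of it.

\begin{definition}\label{def-simple}
Let $s$ be a section of $\LS_X$ on a big open subset, and suppose that the $f_\omega$ extend to regular functions on the $V_\omega$. Their zeros form the \emph{singular locus} $Z$. We call $s$ \emph{simple} if the following holds at every closed point $\bar x$.
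\begin{enumerate}
\item[(S1)] There are local coordinates $w_1,\dots,w_r$ on $V_\sigma$ and a partition $\Omega_1\sqcup\dots\sqcup\Omega_q$, $q\le r$, of the set of edges with $f_\omega(\bar x)=0$, such that $f_\omega|_{V_\sigma}$ is a unit times $w_i$ for $\omega\in\Omega_i$.
\end{enumerate}
Taking orders along $w_i=0$ in \eqref{eq-mult} shows that the indicator function of $\Omega_i$ is closed. Let $\Delta_i$ be the resulting lattice polytope. Its edge vectors are the $d_\omega$ with $\omega\in\Omega_i$.
\begin{enumerate}
\item[(S2)] Each $\Delta_i$ is a simplex whose only lattice points are its vertices.
\item[(S3)] The tangent spaces of $\Delta_1,\dots,\Delta_q$ are linearly independent.
\end{enumerate}
A Cartier divisor $E$ is \emph{transverse} to the strata and to $Z$ if, for $\bar x\in E$, we have $r>q$ and can take $w_r$ to be the restriction of an equation of $E$.
\end{definition}

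\begin{remark}\label{rem-simple}
Condition (S3) is part of simplicity as introduced in \cite[Definition 1.60]{GS1}. It is not spelled out in \cite[Definition 6.7]{FFR}, but it has to be understood there, since the nearby fibers of the local models are orbifolds only if it holds. We use (S3) for nothing else. Under (S1) and (S2) alone, our proof gives Theorem~\ref{thm-tc} with terminal Gorenstein toric singularities in the general fiber.
\end{remark}

Let $X,s,E$ be as in Theorem~\ref{thm-tc}. On a big open subset $U$, the space $X$ has at worst double normal crossings, $s$ is defined, and $E$ is smooth and avoids the double locus. Give $U$ the log structure $s$ with log poles added along $E$. Then $\Omega^d_{U/S_0}$ and $\omega_U(E)$ both consist of the top forms on the components with simple poles along $E$ and the double locus, and with opposite residues along the latter. As $X$ is Gorenstein,
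\begin{equation}\label{eq-CY}
W^d\cong\omega_X(E)\cong\cO_X .
\end{equation}

At a closed point $\bar x$, put $\Delta_0=\sigma$ and $\Delta_i=\{0\}$ for $q<i\le r$, and write $\psi_i=\psi_{\Delta_i}$. Let $e_0,\dots,e_r$ be the standard basis of $\ZZ^{r+1}$ and define
\begin{equation}\label{eq-P}
P=\{(m,a_0,\dots,a_r)\in N\oplus\ZZ^{r+1}\mid a_i\ge\psi_i(m)\text{ for all }i\},\qquad\rho=e_0 .
\end{equation}
The facet normals are the functions $\langle v,m\rangle+a_i$ for the vertices $v$ of the $\Delta_i$. Let $I=\{1,\dots,r\}$ if $\bar x\notin E$ and $I=\{1,\dots,r-1\}$ otherwise. Let $\cH$ consist of the facets with $i\in I$. This is a model, with $e_\cH=\sum_{i\in I}e_i$.

\begin{proposition}\label{prop-charts}
The space $X$ is a toroidal family over $S_0$, with charts in the models \eqref{eq-P}.
\end{proposition}

\begin{proof}
Lift the $w_i$ to $V$, with $w_r$ an equation of $E$ if $\bar x\in E$. Then $(\pi,w):V\to D\times\AA^r$ is \'etale at $\bar x$. We work in henselian local rings and shrink $V$ as needed.

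\emph{Step 1. For $i\le q$, the $f_\omega$ with $\omega\in\Omega_i$ are, up to units, restrictions of one function $f_i$.}
By the implicit function theorem, $f_\omega$ is a unit times $w_i-g_\omega$, where $g_\omega$ is a function on $D_\omega\times\AA^{r-1}$ not involving $w_i$. Let $\tau$ be a face containing $\omega$. The element $w_i-g_\omega$ is prime on the normal germ $V_\tau$; let $\nu$ be its valuation. For an edge $\eta\subset\tau$ we have $\nu(f_\eta)=1$ if $\eta\in\Omega_i$ and $g_\eta=g_\omega$ on $V_\tau$. Otherwise $\nu(f_\eta)=0$, as one sees for $\eta\notin\Omega_i$ by restricting to $V_\sigma$. By \eqref{eq-mult}, the family $\nu(f_\eta)$ is closed. So it defines a Minkowski summand of the face of $\Delta_i$ corresponding to $\tau$. That face is a simplex, hence $\nu(f_\eta)$ is constant on the edges of $\tau$ in $\Omega_i$. Thus $g_\eta=g_\omega$ on $V_\tau$ for all of them.

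It follows that the $g_\omega$ agree on the pairwise intersections of the $D_\omega\times\AA^{r-1}$. These subschemes are given by monomial ideals, for which sums and intersections distribute. By the Chinese remainder theorem, the $g_\omega$ are restrictions of one function $g$. Put $f_i=w_i-g$.

\emph{Step 2. Removing the units.}
Put $u_\omega=f_\omega/f_i$ for $\omega\in\Omega_i$, and $u_\omega=f_\omega$ for the remaining edges. These units satisfy \eqref{eq-mult}, because the indicator functions of the $\Omega_i$ are closed. So they define a section of $\LS_X$ near $\bar x$, which is the pullback of the toric log structure along some $\pi':V\to D$. With respect to $\pi'$ this section has all its functions equal to $1$. Therefore passing from $\pi$ to $\pi'$ divides by $u_\omega$, and the functions of $s$ become $f_i$ on $\Omega_i$ and $1$ elsewhere.

\emph{Step 3. Comparison with the model.}
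The monomials on $Y_0$ are those with $a_0=\psi_0(m)$, and every $\psi_i$ is linear on the cones of the normal fan of $\sigma$. So the functions $z^{(m,\psi_0(m),\dots,\psi_r(m))}$ and $z^{e_1},\dots,z^{e_r}$ identify $Y_0$ with $D\times\AA^r$. Along $D_\omega\times\AA^r$, the functions $x,y$ lift to monomials whose product is read off from the edges of the $\Delta_i$. It is $z^{e_i}t^{\kappa_\omega}$ for $\omega\in\Omega_i$ and $t^{\kappa_\omega}$ otherwise. The map
\[
(\pi',f_1,\dots,f_q,w_{q+1},\dots,w_r):V\to Y_0
\]
is \'etale at $\bar x$, since $\pi'$ is smooth and the other entries are coordinates on its fiber $V_\sigma$. By Theorem~\ref{thm-GS} it identifies the two log structures on a big open subset, apart from poles along $E$. Those match by the choice of $\cH$.
\end{proof}

\begin{lemma}\label{lem-nearby}
For $P$ as in \eqref{eq-P}, the family $t:\Spec\CC[P]\to\AA^1$ is trivial over $t\ne0$. Its fiber there is a terminal Gorenstein toric variety with $\cT^1=0$. It is an orbifold by {\rm(S3)}, and it is smooth if $q=0$ or if $q=1$ and $\Delta_1$ is a standard simplex.
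\end{lemma}

\begin{proof}
Inverting $\rho$ removes the inequality for $a_0$. So the family is trivial, and its fiber is the toric variety of the cone over the polytope $\Pi=\operatorname{conv}\bigcup_{i\ge1}\Delta_i\times\{e_i^*\}$. This polytope lies at height one, and its only lattice points are its vertices. Hence the fiber is Gorenstein and terminal. Condition (S3) says that $\Pi$ is a simplex, and in the last two cases it is a standard one.

A two-face of $\Pi$ other than a triangle would be spanned by parallel edges of two different $\Delta_i,\Delta_j$ on which one and the same $m\in N_\RR$ is minimal. The normal cones of these edges would then share a wall of the normal fan of $\sigma$, contrary to $\Omega_i\cap\Omega_j=\emptyset$. So all two-faces are triangles without further lattice points, and the fiber is smooth in codimension three. A Gorenstein affine toric variety with this property has $\cT^1=0$ by \cite[(2.8)]{Alt1}.
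\end{proof}

A normal crossing space is a toroidal crossing space with $Q=\NN^k$ and $\rho=(1,\dots,1)$, so $\sigma$ is a standard simplex.

\begin{proposition}\label{prop-nc}
Under the hypotheses of Theorem~\ref{thm-nc}, there is a simple section to which $E$ is transverse, and at every point either $q=0$, or $q=1$ and $\Delta_1=\sigma$.
\end{proposition}

\begin{proof}
The sheaf $\cT^1_X$ is a line bundle on $X_\sing$ \cite{Fri}. The locally closed strata of $X_\sing$ are smooth, and so are their intersections with $E$. By Bertini's theorem for base point free systems, a general section of $\cT^1_X$ is transverse to the zero section on each of them. Locally it is the class of a deformation $z_1\cdots z_k=tf$. The functions $f_\omega=f|_{V_\omega}$ satisfy \eqref{eq-mult}, so they define a section of $\LS_X$ where $f\ne0$. At a generic point of $V_\omega$ the deformation reads $xy=tf$, and replacing $x,y$ by $ax,by$ multiplies $f$ by $ab$. This is the transformation rule for $f_\omega$, so the local sections glue. At a zero of $f$, all edges form a single class $\Omega_1$, and we can take $w_1=f|_{V_\sigma}$.
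\end{proof}

\section{Local Uniqueness of Liftings}\label{sec-unique}

Let $n\ge1$. The automorphisms of a toroidal family $X_n$ that restrict to the identity of $X_{n-1}$ are the maps $1+t^n\theta$ with $\theta\in\Gamma(X_0,\Theta)$. This holds on the log smooth locus, and it extends because $j_*\cO_U=\cO_{X_n}$.

\begin{proposition}\label{prop-unique}
Let $V$ and $V'$ be two liftings to $S_n$ of an affine toroidal family $V_{n-1}$. If each of them is a chart, possibly for different models, then they are isomorphic as liftings.
\end{proposition}

\begin{proof}
Let $U\subset V_0$ be a big open subset on which both liftings are log smooth. Over the members of an open cover of $U$ there are isomorphisms $\phi_a:\cO_{V'}\to\cO_V$ of log liftings. Write $\phi_b=(1+t^nc_{ab})\phi_a$. We have to show that the class $c\in H^1(U,\Theta_{V_0})$ vanishes, since an isomorphism over $U$ extends.

Fix a vertical facet $F$ of the model of $V$. The chart $V'$ also has an absolute log vector field taking the value $1$ on $\dlog t$. Its difference with $\xi_F$ on $V_{n-1}$ is a section of $\Theta$, which lifts to $V'$ by Corollary~\ref{cor-flat}. After subtracting this lift, we have a field $\xi'$ on $V'$ with $\xi'(\dlog t)=1$ that agrees with $\xi_F$ on $V_{n-1}$. Consequently
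\[
\phi_a\,\xi'\phi_a^{-1}=\xi_F+t^n\theta_a
\]
for local sections $\theta_a$ of $\Theta_{V_0}$. Conjugating by $1+t^nc_{ab}$ and using $\xi_F(t^n)=nt^n$ gives
\[
t^n(\theta_a-\theta_b)=[\xi_F,t^nc_{ab}]=t^n(n+L_F)c_{ab}.
\]
So $L_Fc=-nc$ for every vertical $F$, and $c=0$ by Lemma~\ref{lem-key}.
\end{proof}

\begin{remark}
Simplicity plays no role here; compare the question raised before \cite[Theorem 6.13]{FFR}. It does matter that both liftings are toroidal, as the families $xy=tw^2$ and $xy=t(w^2+t)$ show.
\end{remark}

\section{Degeneration on the Central Fiber}\label{sec-degen}

The following is the case of \cite[Theorem 1.9]{FFR} that we need. Lemma~\ref{lem-forms} takes care of base change, and the Cartier isomorphism is not required as a separate input.

\begin{theorem}\label{thm-degen}
For a proper toroidal family $X$ over $S_0$,
\[
\sum_m\dim\HH^m(X,W^\bullet)=\sum_{i,q}\dim H^q(X,W^i).
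\]
\end{theorem}

\begin{proof}
\emph{Step 1. Reduction to characteristic $p$.}
Fix a finite cover by charts $V_\alpha$. Choose a big open $U$ over which all charts map to the loci $Y_0^\circ$ and identify the log structures. These data are of finite presentation: a gluing isomorphism of fine log structures is given, on a finite \'etale cover, by finitely many units subject to finitely many equations. So they descend to a smooth $\ZZ$-algebra $B\subset\CC$, with $X$ proper over $B$ and $U$ big in every fiber.

By Lemma~\ref{lem-forms}, each graded piece of $W^i$ on a model is the kernel, over $B$, of one of finitely many integer matrices. After inverting finitely many primes, these matrices have free cokernels. Then $W^i$ is flat over $B$ and commutes with passage to the fibers. Localize $B$ further so that $d!$ is a unit and all $H^q(X,W^i)$ and $\HH^m(X,W^\bullet)$ are free. These modules then commute with base change, so it suffices to treat a closed fiber. Its base field $k$ is finite of characteristic $p>d$. Since $B$ is smooth, this fiber lifts to the Witt ring $\mathbf W_2(k)$ together with its charts and log structure. From now on $X$ denotes this fiber.

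\emph{Step 2. A map of complexes.}
On each model over $\mathbf W_2(k)$, lift the absolute log Frobenius by $z^e\mapsto z^{pe}$ and the Witt vector Frobenius on coefficients. By \'etaleness, this induces a Frobenius lift $\Phi_\alpha$ on the lift of $V_\alpha$. All the $\Phi_\alpha$ send $t$ to $t^p$. Over $U$ they give $p$-linear maps
\[
\zeta_\alpha=\tfrac1p\Phi_\alpha^*:W^1\to W^1,\qquad h_{\alpha\beta}:W^1\to\cO_X,
\]
where the log derivation $h_{\alpha\beta}$ is determined by $\Phi_\beta^*\mu=\Phi_\alpha^*\mu\cdot(1+p\,h_{\alpha\beta}(\dlog\mu))$ for sections $\mu$ of the log structure. Evaluating on the generators $\dlog\mu$ shows
\[
\dd\zeta_\alpha=0,\qquad\zeta_\beta-\zeta_\alpha=\dd h_{\alpha\beta},\qquad h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}.
\]
Let $\cC^\bullet$ be the total complex of the sheaf \v{C}ech resolution of $W^\bullet$ for the cover $\{V_\alpha\}$, with its cup product. The identities say that $\varphi=(\zeta_\alpha,h_{\alpha\beta})$ maps $W^1|_U$ to the cocycles of $\cC^1|_U$. For $i\le d$, define $\varphi^i:W^i|_U\to\cC^i|_U$ by
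\[
\varphi^i(\eta_1\wedge\dots\wedge\eta_i)=\frac1{i!}\sum_{\pi\in\mathfrak S_i}\sgn(\pi)\,\varphi(\eta_{\pi(1)})\cup\dots\cup\varphi(\eta_{\pi(i)}),
\]
with $\varphi^0(a)=a^p$. Both $W^i$ and $\cC^i$ are the direct images of their restrictions to $U$. So we obtain a $p$-linear map of complexes on all of $X$,
\[
\varphi^\bullet:\bigoplus_iW^i[-i]\to\cC^\bullet .
\]

\emph{Step 3. It is a quasi-isomorphism.}
Over $V_\alpha$, evaluation of the \v{C}ech $0$-component at the index $\alpha$ is a multiplicative left inverse of the resolution $W^\bullet\to\cC^\bullet$, hence a quasi-isomorphism. Its composite with $\varphi^i$ is $\bigwedge^i\zeta_\alpha$. Frobenius commutes with \'etale base change, so it remains to examine this map on the model. In the notation of \eqref{eq-forms} it is
\[
z^ev\mapsto z^{pe}v,
\]
with Frobenius acting on scalars. It maps isomorphically onto the summands indexed by $pP$, where the differential is zero. Any other index $e$ lies in a vertical facet $F$, and $P^\gp=F^\gp\oplus\ZZ\rho$, so $e$ is non-zero in $\Lambda_e/k\rho$. The summand of degree $e$ is therefore an exact Koszul complex.

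Taking hypercohomology gives the theorem, since $k$ is perfect.
\end{proof}

\section{Construction of the Smoothing}\label{sec-smooth}

\begin{theorem}\label{thm-lift}
Let $n\ge1$, and let $X_{n-1}$ be a proper toroidal family over $S_{n-1}$ whose central fiber $X$ has $W^d_X\cong\cO_X$. Then $X_{n-1}$, together with any finite cover by charts, lifts to a toroidal family over $S_n$.
\end{theorem}

The proof occupies \S\ref{sub-complex} and \S\ref{sub-count}.

\subsection{A Complex That Contains the Obstruction}\label{sub-complex}
Each chart lifts uniquely to an \'etale map $V_{\alpha,n}\to Y_{\alpha,n}$ to its model. The fiber products $V_{\alpha_0\dots\alpha_q}$ of the central fibers $V_\alpha$ over $X$ are affine. By Proposition~\ref{prop-unique}, over $V_{\alpha\beta}$ there is an isomorphism $g_{\alpha\beta}$ from the sheaves of $V_{\beta,n}$ to those of $V_{\alpha,n}$ that is the identity on $X_{n-1}$. We have
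\[
g_{\alpha\beta}\,g_{\beta\gamma}=(1+t^no_{\alpha\beta\gamma})\,g_{\alpha\gamma}
\]
for a \v{C}ech $2$-cocycle $o$ with values in $\Theta_X$. Changing the $g_{\alpha\beta}$ changes $o$ by an arbitrary coboundary, and the charts glue if $o=0$. So we must show that $[o]\in H^2(X,\Theta_X)$ vanishes.

Put
\[
C^{i,q}=\prod_{\alpha_0,\dots,\alpha_q}\Gamma\big(V_{\alpha_0\dots\alpha_q},W^i_{V_{\alpha_0,n}}\big).
\]
Besides the de Rham differential $\dd$, we have the operators
\begin{align*}
(\delta c)_{\alpha_0\dots\alpha_{q+1}}&=g_{\alpha_0\alpha_1}c_{\alpha_1\dots\alpha_{q+1}}+\sum_{l\ge1}(-1)^lc_{\alpha_0\dots\widehat{\alpha_l}\dots\alpha_{q+1}},\\
(\iota c)_{\alpha_0\dots\alpha_{q+2}}&=(t^no_{\alpha_0\alpha_1\alpha_2})\mathbin{\lrcorner}g_{\alpha_0\alpha_2}c_{\alpha_2\dots\alpha_{q+2}} .
\end{align*}
They satisfy
\begin{equation}\label{eq-rel}
\delta\dd=\dd\delta,\qquad\iota^2=0,\qquad\delta\iota=\iota\delta,\qquad\delta^2=\dd\iota+\iota\dd .
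\end{equation}
The first identity is clear, and the second holds because $t^{2n}=0$. For the third, $\iota$ factors through a map $C/tC\to t^nC$. On both of these $\delta$ is the ordinary \v{C}ech differential of $X$, and $o$ is a cocycle. For the fourth, the usual cancellations leave
\[
(\delta^2c)_{\alpha_0\dots\alpha_{q+2}}=(g_{\alpha_0\alpha_1}g_{\alpha_1\alpha_2}-g_{\alpha_0\alpha_2})\,c_{\alpha_2\dots\alpha_{q+2}} .
\]
An automorphism $1+t^n\theta$ acts on forms as the identity plus the Lie derivative along $t^n\theta$, so Cartan's formula gives the claim.

By \eqref{eq-rel}, the operator
\[
\partial=\delta+(-1)^q(\dd-\iota)\quad\text{on }C^{i,q}
\]
has square zero. Let $K$ be the resulting complex, graded by $i+q$. It consists of free $\CC[t]/(t^{n+1})$-modules, and $K/tK$ is the \v{C}ech complex of $W_X^\bullet$.

The same formulas with $\tW^i$ in place of $W^i$ define a complex $\tK$. Right multiplication by $\dlog t$ commutes with $\delta$, $\dd$ and $\iota$. Hence \eqref{eq-abs-rel} gives exact sequences of complexes
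\begin{equation}\label{eq-GM}
0\to t^aK[-1]\to t^a\tK\to t^aK\to0\qquad(0\le a\le n).
\end{equation}

\subsection{Two Dimension Counts}\label{sub-count}
Put $h=\sum_{i,q}\dim H^q(X,W^i_X)$, and write $H^*$ for total cohomology.

\begin{lemma}\label{lem-lower}
$\dim H^*(K)=(n+1)h$.
\end{lemma}

\begin{proof}
For $\lambda\in\CC$, let $\tK_\lambda$ be the \v{C}ech complex of $(\tW_X^\bullet,\dd+\lambda\dlog t\wedge)$. It is acyclic for $\lambda\ne0$ by Corollary~\ref{cor-acyclic}. Since $\dd(t^ac)=t^a(\dd c+a\dlog t\wedge c)$, we have $t^a\tK/t^{a+1}\tK\cong\tK_a$. So $t\tK$ is acyclic, and the connecting map $\nabla$ of \eqref{eq-GM} is bijective on $H^*(tK)$.

Let $\nabla$ also denote the connecting map on $H^m(K/tK)$ defined by $\tK_0=\tK/t\tK$. The connecting map defined by $\tK_\lambda$ is $\nabla+(-1)^m\lambda$, and it is bijective for all $\lambda\ne0$. As $H^m(K/tK)$ has finite dimension, $\nabla$ is nilpotent on it.

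The boundary map $H^m(K/tK)\to H^{m+1}(tK)$ commutes with $\nabla$ up to sign. Since $\nabla$ is nilpotent on the source and bijective on the target, the boundary map is zero. So $H^*(K)\to H^*(K/tK)$ is onto. Multiplying by $t^a$, we see that $H^*(t^aK)\to H^*(t^aK/t^{a+1}K)$ is onto for every $a$. Therefore $\dim H^*(K)=(n+1)\dim H^*(K/tK)$, and $\dim H^*(K/tK)=h$ by Theorem~\ref{thm-degen}.
\end{proof}

Contraction with $[o]$ defines maps $H^q(X,W_X^i)\to H^{q+2}(X,W_X^{i-1})$. Let $\varrho$ be the sum of their ranks.

\begin{lemma}\label{lem-upper}
$\dim H^*(K)\le(n+1)h-2\varrho$.
\end{lemma}

\begin{proof}
Give $t^aC^{i,\bullet}$ the weight $a+ni$, and consider the finite decreasing filtration of $K$ by weight. The operators $\delta$ and $\iota$ preserve the filtration, and $\dd$ raises the weight by $n$. The associated graded complex thus consists of $n+1$ copies, indexed by $a=0,\dots,n$, of the \v{C}ech complexes of the sheaves $W_X^i$. The only other component of its differential is $\pm\iota$, which maps the copy $a=0$ to the copy $a=n$ by contraction with $o$. By the long exact sequence of this cone, its cohomology has dimension $(n+1)h-2\varrho$. This bounds $\dim H^*(K)$ from above.
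\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lift}]
The two lemmas give $\varrho=0$. In particular, $[o]$ contracts a generator of $W^d_X$ to zero in $H^2(X,W_X^{d-1})$. Contraction with this generator is an isomorphism $\Theta_X\cong W_X^{d-1}$, so $[o]=0$.
\end{proof}

\subsection{Passage to a Family over a Disk}
We finish in the same way as \cite{FFR}, with the following two consequences of Artin approximation.

\begin{theorem}[{\cite[Theorem B.1]{RS}}]\label{thm-RS}
Let $(X_n)_n$ be a compatible system of flat deformations of a compact complex space over the rings $\CC[t]/(t^{n+1})$. For every $n$, there is a proper flat family over a disk whose reduction modulo $t^{n+1}$ is $X_n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.4]{Rud}}]\label{thm-Rud}
Let $\mathcal Y\to\CC$ be a flat map of complex spaces whose relative $\cT^1$ is annihilated by a power of $t$. There is $n_0$ with the following property. Any flat family that is isomorphic to $\mathcal Y$ modulo $t^{n+1}$, for some $n\ge n_0$, is isomorphic to $\mathcal Y$ over $\CC$ near each point of the central fiber.
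\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm-tc} and~\ref{thm-nc}]
In the situation of Theorem~\ref{thm-tc}, Proposition~\ref{prop-charts} and \eqref{eq-CY} make $X$ a proper toroidal family with $W^d\cong\cO_X$. Fix a finite cover by charts in models $P_\alpha$ of the form \eqref{eq-P}. Theorem~\ref{thm-lift} gives a compatible system of deformations $X_n$ to which these charts lift.

Cover $X$ by finitely many analytic open subsets, each identified by a chart with the central fiber of an open subset $\mathcal Y$ of some $(\Spec\CC[P_\alpha])^{\mathrm{an}}$. Over such a subset, $X_n$ is isomorphic to $\mathcal Y$ modulo $t^{n+1}$ for every $n$. By Lemma~\ref{lem-nearby}, Theorem~\ref{thm-Rud} applies to each $\mathcal Y$. Take $n$ larger than the finitely many bounds $n_0$, and let $\mathcal X$ be the family provided by Theorem~\ref{thm-RS}. Near every point of $X$, it is isomorphic over the disk to an open subset of a model. By properness, these neighborhoods cover $\mathcal X$ once the disk is small enough. The fibers over $t\ne0$ are therefore orbifolds with terminal singularities, by Lemma~\ref{lem-nearby}. This proves Theorem~\ref{thm-tc}.

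For Theorem~\ref{thm-nc}, use the section from Proposition~\ref{prop-nc}. The last assertion of Lemma~\ref{lem-nearby} then shows that these fibers are smooth.
\end{proof}

\end{document}
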